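\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage[nameinlink,capitalise]{cleveref}

\DeclareMathOperator*{\E}{\mathrm{E}}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\vcg}{\mathsf{VCG}}
\newcommand{\gtm}{\mathsf{GTM}}
\newcommand{\myr}{\mathsf{Myerson}}
\newcommand{\spa}{\mathsf{SPA}}
\newcommand{\mec}{\mathsf{Mec}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A Short Analysis of Prior-Independent Auctions\\ for Heterogeneous Bidders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a seller facing bidders whose values come from unknown regular distributions, independent but possibly different. Guruganesh, Mehta, Wang and Wang showed that for every $\tau>e$, a second-price auction with a random geometric markup earns either an $\Omega(1/\ln\tau)$ fraction of the optimal revenue or $\tau$ times the second-price revenue. We give a one-page proof of their theorem, for the same mechanism and the same range of parameters. The proof splits the bidders at random into two groups. This replaces the two highest values by two independent random variables, and one inequality about medians then bounds both benchmarks. A variant of the argument handles $k$ identical items. There it improves the known fraction by a factor of $\ln k$, to $\Omega(1/\ln(k\tau))$, which we show is optimal for $\tau\ge3$.
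\end{abstract}

\section{Introduction}
A seller with one item has two classical auctions to choose from. Myerson's auction \cite{Mye81} maximizes revenue, but it must be tuned to the bidders' value distributions. The second-price auction \cite{Vic61} needs no tuning, but its revenue can be arbitrarily far from optimal. The theory of \emph{prior-independent} auctions \cite{DRY15} asks how much revenue can be guaranteed by a mechanism that is fixed before the distributions are.

For identically distributed regular bidders, the answer is a constant fraction of the optimum. For \emph{heterogeneous} bidders, whose values are independent but need not share a distribution, no positive fraction is possible. Guruganesh, Mehta, Wang and Wang \cite{GMWW24} identified a guarantee that survives in this setting, and proved it by a case analysis of order statistics. The purpose of this paper is to give a short proof of their result.

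\subsection{Our Results and Techniques}
\subsubsection*{Metric and Benchmarks}
Write $\myr$ and $\spa$ for the expected revenues of the two classical auctions. The benchmark of \cite{GMWW24} is $\min(\beta\cdot\myr,\ \tau\cdot\spa)$. The seller picks $\tau$ and wants $\beta$ to be as large as possible. The minimum is taken after the expectations, so a guarantee for each value profile separately does not suffice.

\subsubsection*{Main results}
In \cref{sec:main} we reprove the main theorem of \cite{GMWW24} in full, with explicit constants.

\begin{theorem*}[Informal; {\cite[Theorem 4.2]{GMWW24}}]
Let $\tau>e$. For any number of heterogeneous regular bidders, a suitable geometric-threshold mechanism, depending only on $\tau$, has expected revenue at least
\[
\min\left(\Omega\Big(\frac1{\ln\tau}\Big)\cdot\myr,\ \tau\cdot\spa\right).
\]
\end{theorem*}

The order $1/\ln\tau$ cannot be improved \cite{GMWW24}. For $k$ identical items, with the VCG auction in place of the second-price auction, the same paper obtains $\beta=\Omega\big(1/(\ln(k\tau)\ln k)\big)$. It asks whether the loss relative to one item can be made constant. In \cref{sec:multi}, which is not needed for the main theorem, we determine the trade-off and find that the answer is no.

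\begin{theorem*}[Informal]
For $k$ identical items and $\tau\ge3$, the largest $\beta$ for which a prior-independent mechanism can guarantee $\min(\beta\cdot\myr,\ \tau\cdot\vcg)$ is $\Theta(1/\ln(k\tau))$.
\end{theorem*}

\subsubsection*{Techniques}
The difficulty is that the two highest values are dependent. The proof in \cite{GMWW24} singles out the bidder most likely to be high and treats three cases, each with its own revenue estimate. If no bidder stands out, it counts pairs of high bidders. If one stands far above the rest, it compares the mechanism with $\spa$ through conditional expectations and the second-highest value among the rest. A separate lemma bounds $\myr$ through virtual welfare and the ex-ante relaxation.

We instead split the bidders into two groups by coin flips and keep only the maximum of each group. The two maxima are independent, and their minimum retains half of $\spa$. No bidder has to be singled out, and no second-highest value has to be estimated. Regularity enters through one inequality (\cref{lem:median}): prices above the median of a group's maximum extract at most that median from the whole group. This inequality bounds $\myr$, and it also gives the tail estimates needed for $\spa$. Finally, all three revenues are compared with a single truncated mean, so the mechanism is analyzed only once.

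\subsection{Related Work}
The closest work is \cite{GMWW24}, whose proof is the only earlier one known to us. The benchmark and the mechanism are theirs. So are two ideas that we keep: measuring the instance by medians of maxima, and cutting the integral for $\spa$ at the top median and at that median divided by the largest threshold. We use none of their lemmas.

One line of research treats identically distributed bidders. It begins with \cite{BK96,DRY15}, and random markups of the second price were developed in \cite{FILS15,AB20,HJL20}. See \cite{Anu26} for recent progress and \cite{Har26} for a survey.

A second line compares simple mechanisms with the optimal one for heterogeneous bidders. The inequality in \cref{lem:odds} is the inscribed triangle property of \cite{HR14}, which Feng and Jin \cite{FJ24} call quasi-regularity. They prove that it is inherited by order statistics, and our tail bounds of the form $m/t$ also follow from their theorem. Combining bidders through the product of their distribution functions, as in \cref{lem:median}, is familiar from the analysis of anonymous pricing \cite{AHNPY19}.

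The remaining tools are standard. Random bipartitions of the bidders appear in random-sampling auctions \cite{GHW01}, although ours occurs only in the analysis. Separating low prices from high ones is in the spirit of core--tail decompositions \cite{BILW14}. Our lower bound uses equal-revenue distributions, as in \cite{GHKSW06,GMWW24}.

\section{Preliminaries}
There are $n$ buyers with independent values $v_1,\dots,v_n$, and $F_i(t)=\Pr[v_i\le t]$. The $j$-th largest value is $v^{(j)}$, with ties broken by index and $v^{(j)}=0$ for $j>n$. The maximum of an empty set is $0$. A \emph{median} of a random variable $Y$ is any $m$ with $\Pr[Y\ge m]\ge\frac12$ and $\Pr[Y\le m]\ge\frac12$.

All mechanisms are dominant-strategy incentive-compatible (DSIC) and individually rational. The name of a mechanism also stands for its expected revenue; for example, $\spa=\E[v^{(2)}]$. About Myerson's auction we need only that it has \emph{critical prices} \cite{Mye81}: buyer $i$ faces a price $p_i$ determined by the other values, wins only if $v_i\ge p_i$, and pays $p_i$ upon winning and nothing otherwise.\footnote{Our upper bounds hold for every auction of this form, so they also apply when the optimal revenue is a supremum that is not attained.}

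\subsection{Regularity}
A distribution $F$ with density $f$ is \emph{regular} if $\varphi(v)=v-\frac{1-F(v)}{f(v)}$ is nondecreasing on its support, an interval. As in \cite{GMWW24}, point distributions are allowed too. A buyer whose value is identically zero plays no role, so we take all values to be positive almost surely.

\begin{lemma}\label{lem:odds}
If $F$ is regular, $u\le t$ and $F(u)>0$, then
\[
t\cdot\frac{1-F(t)}{F(t)}\ \le\ u\cdot\frac{1-F(u)}{F(u)}.
\]
\end{lemma}
\begin{proof}
If $F(t)=1$, the left side is zero. This covers point distributions. Otherwise, view the revenue $p(1-F(p))$ as a function $g$ of $x=F(p)\in(0,1)$. Then $g'(x)=-\varphi(p)$, so $g$ is concave. It is also nonnegative, so $g(x)/x$ is nonincreasing.
\end{proof}

\subsection{The Threshold Mechanisms}
A \emph{threshold mechanism} draws a random $\lambda\ge1$ and offers the item to the highest buyer at price $\lambda v^{(2)}$. It is DSIC, since each buyer effectively faces a price of $\lambda$ times the highest competing bid.

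\begin{definition}[Geometric-Threshold Mechanisms \cite{GMWW24}]\label{def:gtm}
For $\alpha\ge1$ and an integer $c\ge1$, the mechanism $\gtm(\alpha,c)$ takes $\lambda=1$ with probability $\frac12$, and takes $\lambda=\alpha^{j/c}$ with probability $\frac1{2c}$ for each $j=1,\dots,c$.
\end{definition}

The parameter $c$ is called $k$ in \cite[Section 4]{GMWW24}; we reserve $k$ for the number of items. We always take $\alpha=e^c$, so the thresholds are $1,e,\dots,e^c$.

\section{Main Result: the Single-Item Case}\label{sec:main}

\begin{theorem}\label{thm:main}
For $\tau>e$, let $c=\lceil\ln(\tau\ln^2\tau)\rceil+10$ and $\alpha=e^c=O(\tau\ln^2\tau)$. For any $n$ buyers with independent regular values,
\[
\gtm(\alpha,c)\ \ge\ \min\left(\frac1{800\ln\tau}\cdot\myr,\ \tau\cdot\spa\right).
\]
\end{theorem}

We first show that little revenue is available above the median of a maximum.

\begin{lemma}\label{lem:median}
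Let $S$ be a set of buyers, and let $m$ be a median of $Y=\max_{i\in S}v_i$. Then
\[
\sum_{i\in S}\ \sup_{p>m}\ p\cdot\Pr[v_i\ge p]\ \le\ m.
\]
In particular, $\Pr[Y>t]\le m/t$ for all $t>0$.
\end{lemma}
\begin{proof}
We have $\prod_{i\in S}F_i(m)\ge\frac12$, so each $x_i=1/F_i(m)-1$ is finite, and
\[
\sum_{i\in S}x_i\ \le\ \prod_{i\in S}(1+x_i)-1\ \le\ 1.
\]
\cref{lem:odds} gives $t\cdot\Pr[v_i>t]\le mx_i$ for $t\ge m$. Letting $t\uparrow p$ shows that the $i$-th supremum is at most $mx_i$, and we sum over $i$. The tail bound is trivial for $t\le m$ and is a union bound for $t>m$.
\end{proof}

\begin{proof}[Proof of \cref{thm:main}]
Assign each buyer to one of two groups by a fair coin, and let $X$ and $Y$ be the maximum values in the two groups. On every value profile, the two highest buyers are separated with probability $\frac12$, and then $\min(X,Y)=v^{(2)}$. By averaging, some fixed assignment satisfies
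\[
\spa\le2\E[\min(X,Y)].
\]
We use this assignment from now on, so $X$ and $Y$ are independent. Let $a$ and $b$ be their medians, naming the groups so that $a\ge b$, and put
\[
\mu=\E[\min(a,\alpha Y)].
\]

\noindent\textbf{The mechanism.}
Fix the values, and let $\lambda$ be the largest threshold with $\lambda v^{(2)}\le v^{(1)}$. Either $\lambda=\alpha$ or $e\lambda v^{(2)}>v^{(1)}$. So this threshold, which has probability at least $\frac1{2c}$, earns at least $\frac1e\min(v^{(1)},\alpha v^{(2)})$. Next, $\min(v^{(1)},\alpha v^{(2)})\ge\min(X,\alpha Y)$, because $v^{(1)}\ge X$ and $v^{(2)}\ge\min(X,Y)$. Finally, $X\ge a$ with probability at least $\frac12$, independently of $Y$. Hence
\begin{equation}\label{eq:gtm}
\gtm(\alpha,c)\ \ge\ \frac1{2ec}\E[\min(X,\alpha Y)]\ \ge\ \frac{\mu}{4ec}.
\end{equation}

\noindent\textbf{Myerson's auction.}
There is at most one winner, so critical prices up to $a$ contribute at most $a$. As $p_i$ is independent of $v_i$, higher prices collect at most $\sup_{p>a}p\cdot\Pr[v_i\ge p]$ from buyer $i$ in expectation. Applying \cref{lem:median} to each group, and using $b\le a$, we get
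\begin{equation}\label{eq:myr}
\myr\ \le\ a+(a+b)\ \le\ 3a.
\end{equation}

\noindent\textbf{The second-price auction.}
By independence and the tail bound of \cref{lem:median},
\begin{align}
\frac{\spa}{2}\ &\le\ \int_0^\infty\Pr[X>t]\Pr[Y>t]\d t\notag\\
&\le\ \int_0^{a/\alpha}\Pr[Y>t]\d t+\int_{a/\alpha}^{a}\frac bt\d t+\int_a^\infty\frac{ab}{t^2}\d t
\ =\ \frac\mu\alpha+(c+1)\,b.\label{eq:spa}
\end{align}

\noindent\textbf{Conclusion.}
Since $\Pr[Y\ge b]\ge\frac12$, we have $\mu\ge\frac12\min(a,\alpha b)$. If $a\le2\mu$, then \eqref{eq:myr} gives $\myr\le6\mu$. Otherwise $b\le2\mu/\alpha$, and \eqref{eq:spa} gives $\spa\le10c\mu/\alpha$. By \eqref{eq:gtm},
\[
\gtm(\alpha,c)\ \ge\ \min\left(\frac1{24ec}\cdot\myr,\ \frac{\alpha}{40ec^2}\cdot\spa\right).
\]
Our parameters satisfy $c\le\ln\tau+2\ln\ln\tau+11\le12\ln\tau$ and $\alpha\ge e^{10}\tau\ln^2\tau$. The theorem follows, because $24e\cdot12<800$ and $40e\cdot12^2<e^{10}$.
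\end{proof}

\section{Selling Multiple Identical Items}\label{sec:multi}
Now suppose that there are $k$ identical items and each buyer wants at most one. Write $Z=v^{(k+1)}$, so that $\vcg=k\E[Z]$. The mechanism $\gtm_k(\alpha,c)$ draws $\lambda$ as in \cref{def:gtm} and offers each of the $k$ highest buyers an item at price $\lambda Z$. In \cite{GMWW24} this mechanism is run with a randomly reduced supply. We show that it does not need the reduction.

\begin{theorem}\label{thm:multi}
For $\tau>e$, choose $\alpha$ and $c$ as in \cref{thm:main} with $k\tau$ in place of $\tau$. For any $n$ buyers with independent regular values,
\[
\gtm_k(\alpha,c)\ \ge\ \min\left(\frac1{400\ln(k\tau)}\cdot\myr,\ \tau\cdot\vcg\right).
\]
\end{theorem}

We may assume $n>k$, since otherwise $\vcg=0$. Let $s$ and $m$ be medians of $v^{(1)}$ and $Z$, and let $C=\sum_{j=1}^k\min(v^{(j)},s)$.

\subsection{Bounding the Two Benchmarks}
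\begin{lemma}\label{lem:multi-myr}
$s\le2\E[C]$ and $\myr\le3\E[C]$.
\end{lemma}
\begin{proof}
The first bound holds because $C\ge s$ whenever $v^{(1)}\ge s$. For the second, a winner $i$ with $p_i\le s$ pays at most $\min(v_i,s)$, so such winners pay at most $C$ in total. Prices above $s$ contribute at most $s$ in expectation, by \cref{lem:median} applied to all buyers.
\end{proof}

\begin{lemma}\label{lem:multi-tail}
$\Pr[Z>t]\le m/t$ for all $t>0$, and $\Pr[Z>t]\le2ms/t^2$ for all $t\ge s$.
\end{lemma}
\begin{proof}
Fix $0<u\le t$ and put $\rho=u/t$. Let $P_j$ be the probability that exactly $j$ values exceed $u$. Rearranging \cref{lem:odds} gives
\[
\Pr[v_i>t]\ \le\ \frac{\rho\,(1-F_i(u))}{F_i(u)+\rho\,(1-F_i(u))},
\]
which also holds trivially when $F_i(u)=0$. Toss independent coins whose head probabilities are these upper bounds. The probability of exactly $j$ heads is proportional to $\rho^jP_j$. The number of heads stochastically dominates the number of values above $t$, so
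\[
\Pr[Z>t]\ \le\ \frac{\sum_{j>k}\rho^jP_j}{\sum_{j\ge0}\rho^jP_j}\ \le\ \frac{\rho^{k+1}\Pr[Z>u]}{\sum_{j\ge0}\rho^jP_j}.
\]
For $u=m$, the denominator is at least $\rho^k\Pr[Z\le m]\ge\rho^k/2$, while $\Pr[Z>m]\le\frac12$. This gives the first bound for $t\ge m$, and it is trivial for $t<m$. For $u=s$, the denominator is at least $P_0\ge\frac12$. Since $\Pr[Z>s]\le m/s$ and $\rho^{k+1}\le\rho^2$, the second bound follows.
\end{proof}

\subsection{Completing the Proof}
In place of the independence of $X$ and $Y$ we use Harris's inequality \cite{Har60,EPW67}: if $g$ and $h$ are bounded, coordinatewise nondecreasing functions of the same independent real random variables, then $\E[gh]\ge\E[g]\E[h]$.

\begin{proof}[Proof of \cref{thm:multi}]
Put $\mu=\E[\min(s,\alpha Z)]$. Fix the values and $j\le k$. By the argument for \eqref{eq:gtm}, the $j$-th highest buyer pays at least $\frac1{2ec}\min(v^{(j)},\alpha Z)$ on average over $\lambda$. Moreover,
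\[
\min(v^{(j)},\alpha Z)\ \ge\ \frac1s\min(v^{(j)},s)\cdot\min(s,\alpha Z).
\]
Summing over $j$ and applying Harris's inequality to $C$ and $\min(s,\alpha Z)$, we obtain
\begin{equation}\label{eq:multi}
\gtm_k(\alpha,c)\ \ge\ \frac{\mu\,\E[C]}{2ecs}.
\end{equation}
As before, $\mu\ge\frac12\min(s,\alpha m)$. If $s\le2\mu$, then \eqref{eq:multi} and \cref{lem:multi-myr} give $\gtm_k(\alpha,c)\ge\myr/(12ec)$. Otherwise $m\le2\mu/\alpha$, and by \cref{lem:multi-tail},
\[
\E[Z]\ \le\ \frac\mu\alpha+\int_{s/\alpha}^s\frac mt\d t+\int_s^\infty\frac{2ms}{t^2}\d t\ =\ \frac\mu\alpha+(c+2)\,m\ \le\ \frac{7c\mu}\alpha.
\]
Together with \eqref{eq:multi} and $s\le2\E[C]$, this gives
\[
\gtm_k(\alpha,c)\ \ge\ \frac{\mu}{4ec}\ \ge\ \frac{\alpha}{28ekc^2}\cdot\vcg.
\]
To finish, recall that $c\le12\ln(k\tau)$ and $\alpha\ge40ec^2\cdot k\tau$, and note that $144e<400$.
\end{proof}

\subsection{A Matching Lower Bound}
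\begin{theorem}\label{thm:lower}
Let $k\ge1$ and $\tau\ge3$. Every prior-independent mechanism $\mec$ for $k+1$ buyers violates
\[
\mec\ \ge\ \min\left(\frac6{\ln(k\tau)}\cdot\myr,\ \tau\cdot\vcg\right)
\]
on some instance with point distributions.
\end{theorem}
\begin{proof}
Suppose not, and put $T=k\tau$ and $\beta=6/(1+\ln T)$. When all values equal $1$, we have $\mec\le k=\myr=\vcg$, which forces $\beta\le1$.

Now choose the instance at random. Set $v_{k+1}=1$, and draw $v_1,\dots,v_k$ independently from $[1,T]$ with $\Pr[v_i\ge t]=1/t$ for $t\in[1,T]$. No posted price earns more than $1$ from any buyer. With the other values fixed, a DSIC mechanism earns no more from a buyer than the best posted price does \cite{Mye81}. So the average revenue of $\mec$ is at most $k+1$.

Each realized instance has $\vcg=k$ and $\myr=W:=v_1+\dots+v_k$. For $i\le k$ we have $\E[v_i]=1+\ln T$ and $\E[v_i^2]=2T-1$. Hence $\E[\beta W]=6k$ and $\operatorname{Var}(\beta W)\le2k^2\tau$. Using $\min(x,y)\ge x-x^2/(4y)$ for $y>0$, the assumed guarantee makes the average revenue at least
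\[
\E[\min(\beta W,\tau k)]\ \ge\ 6k-\frac{36k^2+2k^2\tau}{4\tau k}\ \ge\ \frac{5k}2\ >\ k+1,
\]
a contradiction.
\end{proof}

\section{Conclusions}
We derived the main theorem of \cite{GMWW24} from a random split of the buyers and one inequality about medians. The same outline gives the optimal trade-off, up to a constant factor, for any number of identical items. Regularity was used only through \cref{lem:odds}, so both positive results hold for quasi-regular distributions as well. We have not tried to optimize the constants, and the exact trade-off between $\beta$ and $\tau$ remains to be determined.

\end{document}
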